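\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\Proj}{\mathtt{Proj}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Quantitative Central Limit Theorem for the Euler-Poincar\'e Characteristic of Random Spherical Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cammarota and Marinucci proved that the Euler-Poincar\'e Characteristic of an excursion set of a Gaussian spherical harmonic of degree $\ell$ is dominated by its second Wiener chaos, and is asymptotically Gaussian with rate $\sqrt{\log\ell/\ell}$ in Wasserstein distance. We give a short, self-contained proof, in which the Gauss-Bonnet formula replaces Morse theory. The projections of order at most three are computed exactly, and all the others are controlled together by one covariance inequality. No Kac-Rice expansion, non-degeneracy condition or previous knowledge of the variance is needed. The dependence of the constants on the threshold is explicit.
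\end{abstract}

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60F05, 53C65, 33C55.
\item \textbf{Keywords and Phrases}: Euler-Poincar\'e Characteristic, Gauss-Bonnet Formula, Spherical Harmonics, Wiener Chaos, Quantitative Central Limit Theorem.
\end{itemize}

\section{Introduction}

The Euler-Poincar\'e Characteristic $\chi(\cdot)$ has a special place among the topological functionals of Gaussian excursion sets, because it can be computed from local data. Its mean is given by the Gaussian Kinematic Formula \cite{AT}. Its fluctuations are more delicate; they were studied in \cite{EL} on growing Euclidean domains, and in \cite{CMW-EPC,CM} for high-frequency eigenfunctions on the sphere.

To describe the latter setting, let $\ell\geq2$ and $\lambda=\ell(\ell+1)$, and let $\{Y_{\ell m}\}$ be a real orthonormal basis of the spherical harmonics of degree $\ell$. Put
\begin{equation*}
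f(x)=f_{\ell}(x)=\sqrt{\frac{4\pi}{2\ell+1}}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}(x),\qquad x\in\Sp,
\end{equation*}
with independent standard Gaussian $a_{\ell m}$. (The complex basis used in \cite{CM} gives the same field and the same sum $\sum_m|a_{\ell m}|^2$.) Then $\Delta f=-\lambda f$ and $\E[f(x)f(y)]=P_{\ell}(\langle x,y\rangle)$, where $P_\ell$ is the Legendre polynomial. We study
\begin{equation*}
\chi=\chi(A_{u}),\qquad A_{u}=\{x\in\Sp:f(x)\geq u\}.
\end{equation*}
Throughout, $Z$ is a standard Gaussian variable with density $\phi$ and distribution function $\Phi$, and $H_q=(-1)^q\phi^{(q)}/\phi$ are the Hermite polynomials. We write $\Proj[\,\cdot\,|q]$ for the projection on the $q$-th Wiener chaos. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{Main Results}

Set
\begin{equation*}
\beta(u)=H_1(u)H_2(u)\phi(u)=(u^3-u)\phi(u).
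\end{equation*}
The first result identifies the second chaos and bounds everything else.

\begin{theorem}\label{proj2}
For all $\ell\geq2$ and $u\in\mathbb{R}$, the variable $\chi$ is square integrable,
\begin{equation}\label{second}
\Proj[\chi|2]=\Big\{\frac{\lambda}{2}\beta(u)+u\phi(u)\Big\}\frac{1}{2\ell+1}\sum_{m=-\ell}^{\ell}(a_{\ell m}^{2}-1),
\end{equation}
and
\begin{equation}\label{rest}
\E\big\{\chi-\E[\chi]-\Proj[\chi|2]\big\}^{2}\leq C\ell^{2}\log\ell .
\end{equation}
\end{theorem}

Formula (\ref{second}) contains Theorem 1 of \cite{CM}. The remainder in that theorem is the contribution of $u\phi(u)$, so its second moment, bounded there by $O(\ell^2\log\ell)$, equals $2u^2\phi^2(u)/(2\ell+1)$. By orthogonality, Theorem \ref{proj2} also gives
\begin{equation}\label{variance}
\Var[\chi]=\frac{\ell^{3}}{4}\beta^{2}(u)+O(\ell^{2}\log\ell),\qquad\text{uniformly in }u .
\end{equation}
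The second result is the Quantitative Central Limit Theorem, Theorem 2 of \cite{CM}. It is stated in the Wasserstein distance $d_W(U,Z)=\sup|\E g(U)-\E g(Z)|$, the supremum being over $1$-Lipschitz functions $g$.

\begin{theorem}\label{clt}
There is an absolute constant $K$ such that, for all $\ell\geq2$ and all $u$ with $\beta(u)\neq0$,
\begin{equation}\label{reduction}
\eta:=\E\left\{\frac{\chi-\E[\chi]-\Proj[\chi|2]}{\sqrt{\Var[\chi]}}\right\}^{2}\leq\frac{K}{\beta^{2}(u)}\,\frac{\log\ell}{\ell}
\end{equation}
and
\begin{equation}\label{wass}
d_{W}\left(\frac{\chi-\E[\chi]}{\sqrt{\Var[\chi]}},Z\right)\leq\frac{K}{|\beta(u)|}\sqrt{\frac{\log\ell}{\ell}} .
\end{equation}
\end{theorem}

In the arXiv version of \cite{CM}, to which our numbering refers, these two bounds are stated with a single constant for all $u\neq0$. That formulation needs a correction. We show in Remark \ref{levels} that the first bound is false at $u=\pm1$, and that the constant must blow up as $u$ approaches $0$, $\pm1$ or $\pm\infty$. Thus the pair of bounds holds uniformly on a set of nonzero levels exactly when $|\beta|$ is bounded away from zero on it, and Theorem \ref{clt} covers every such set.

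\subsection{Discussion}

\subsubsection{The approach through critical points}

The proof in \cite{CM} writes $\chi$ as a signed count of critical points, and has two long parts. The first is the computation of $\Proj[\chi|2]$, through Gaussian moments and integrals of associated Legendre functions. The second is the variance formula (\ref{variance}), from which (\ref{rest}) is obtained by subtraction. That formula is imported from \cite{CMW,CMW-EPC,CW}, where it rests on an asymptotic expansion of the two-point Kac-Rice density of critical points and a separate analysis at short range.

The form of the second chaos has since been explained by integration by parts (see the survey \cite{Vid}), and by the irreducibility of the eigenspace under rotations \cite{GMPPS}. These arguments do not bound the higher chaoses, and we know of no earlier proof of (\ref{rest}) that avoids the Kac-Rice expansion. The proof below replaces both parts, and uses no result from these papers.

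\subsubsection{The approach through level curves}

A count of critical points involves a two-dimensional delta function of $\nabla f$. The joint density of the gradients at two points at distance $\theta$ is of order $\theta^{-2}$, which is not integrable, so one has to exploit the smallness of the conditioned Hessian determinants. The Gauss-Bonnet formula involves only a one-dimensional delta function of $f$. The corresponding singularity is $\theta^{-1}$, which is integrable, and a crude bound suffices. Moreover, the integrand is linear in the Hessian, which makes its first projections easy to find.

The individual tools are known. Bierm\'e and Desolneux \cite{BD} combine the Gauss-Bonnet and coarea formulae to compute mean Euler characteristics of planar fields. Our short-range bound is modelled on the second moment of the Leray measure \cite{ORW,Wig}. Treating nearby points by a second moment bound and distant points by Arcones' inequality \cite{Arc} is a standard scheme, see \cite{EL}. Green's identity was used to simplify chaotic projections by Rossi \cite{Ros}, and the third moment of $P_\ell$ plays the same role here as in \cite{MW}. The passage from Theorem \ref{proj2} to Theorem \ref{clt} follows the strategy of \cite{CM}.

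\subsection{Plan of the paper}

Section \ref{background} sets up the integral representation of $\chi$. Section \ref{low} computes the projections of order at most three. Section \ref{high} bounds the remaining ones and proves both theorems. The Appendix contains the elementary estimates on the covariance of the field.

\section{Background and Notation}\label{background}

\subsection{The field and its derivatives}

Let $f_i$ and $f_{ij}$ be the components of the gradient $\nabla f$ and of the covariant Hessian $\nabla^2f$ in an orthonormal frame $(e_1,e_2)$ at $x$, so that $f_{11}+f_{22}=-\lambda f$. With $\sigma_1^2=\lambda/2$ and $\sigma_2^2=\lambda(\lambda-2)/8$, define
\begin{equation*}
X(x)=(X_1,\dots,X_5)=\Big(f,\ \frac{f_1}{\sigma_1},\ \frac{f_2}{\sigma_1},\ \frac{f_{11}-f_{22}}{2\sigma_2},\ \frac{f_{12}}{\sigma_2}\Big).
\end{equation*}
Given two points $x,y$ at distance $\theta\in(0,\pi)$, we take $e_1$ along the great circle through them, and set
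\begin{equation*}
s=\ell\sin\theta,\qquad p=P_\ell(\cos\theta),\qquad \rho=\big\|\E[X(x)X(y)^{t}]\big\|_{\mathrm{op}}\leq1 .
\end{equation*}

\begin{lemma}\label{cov}
a) In any frame, $X(x)$ is a standard Gaussian vector in $\mathbb{R}^5$.

b) $\rho\leq C(1+s)^{-1/2}$.

c) $(1-p^2)^{-1/2}\leq C(1+s)/s$.
\end{lemma}

The proof is in the Appendix.

\subsection{The Gauss-Bonnet formula and the delta function approximation}

Where $\nabla f\neq0$, let $\nu=\nabla f/|\nabla f|$, let $\tau$ be a unit tangent vector orthogonal to $\nu$, and write $(X_2,X_3)=r(\cos\alpha,\sin\alpha)$. Define
\begin{equation}\label{W}
W=\nabla^2f(\nu,\nu)+\frac{\lambda}{2}f=\sigma_2\,(X_4\cos2\alpha+X_5\sin2\alpha),
\end{equation}
and put $W=0$ at critical points. The first expression shows that $W$ does not depend on the frame. The second shows that $W(x)$ is independent of $f(x)$, and that $\E[W^2]=\sigma_2^2$.

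If $t$ is a regular value of $f$, the boundary of $A_t$ has geodesic curvature $-\nabla^2f(\tau,\tau)/|\nabla f|$. The eigenvalue equation gives $-\nabla^2f(\tau,\tau)=\frac{\lambda}{2}f+W$. Hence the Gauss-Bonnet formula reads
\begin{equation}\label{GB}
2\pi\chi(A_t)=\mathrm{area}(A_t)+\int_{\{f=t\}}\Big(\frac{\lambda}{2}f+W\Big)\frac{d\mathcal{H}^1}{|\nabla f|},
\end{equation}
where $\mathcal{H}^1$ is arc length. With $\delta_\eps=(2\eps)^{-1}\mathbb{I}_{[-\eps,\eps]}$, we therefore set
\begin{equation}\label{G}
G_\eps=\mathbb{I}_{\{f\geq u\}}+\delta_\eps(f-u)\Big(\frac{\lambda}{2}f+W\Big),\qquad
\chi_\eps=\frac{1}{2\pi}\int_{\Sp}G_\eps(x)\,dx .
\end{equation}

\begin{lemma}\label{approx}
As $\eps\to0$, $\chi_\eps\to\chi$ almost surely.
\end{lemma}

\begin{proof}
By Bulinskaya's lemma (\cite{AW}, Proposition 6.11), a $C^1$ random map from a planar domain to $\mathbb{R}^3$ with uniformly bounded one-point densities almost surely misses any given point. Applying this to $(f,f_1,f_2)$ in local charts, we see that $u$ is almost surely a regular value. In that case all $t$ near $u$ are regular values, $\chi(A_t)=\chi$ for these $t$, and $\mathrm{area}(A_t)$ is continuous at $u$. For small $\eps$, the coarea formula and (\ref{GB}) then give
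\begin{equation*}
2\pi\chi_\eps=\mathrm{area}(A_u)+\frac{1}{2\eps}\int_{u-\eps}^{u+\eps}\{2\pi\chi-\mathrm{area}(A_t)\}\,dt,
\end{equation*}
which tends to $2\pi\chi$.
\end{proof}

\subsection{Wiener Chaos}

The $q$-th Wiener chaos is the space of polynomials of degree at most $q$ in the $a_{\ell m}$ that are orthogonal to all polynomials of degree less than $q$; see \cite{NP}, Chapter 2. The chaos expansion of a square integrable function of $X(x)$ is its expansion in products of Hermite polynomials of $X_1,\dots,X_5$. In particular, for a product of two functions of disjoint sets of coordinates, the expansions multiply. Since $\E[G_\eps(x)^2]$ is finite and independent of $x$, projections commute with the integral in (\ref{G}).

If $U$ and $U'$ lie in the $q$-th chaos and are functions of $X(x)$ and $X(y)$ respectively, then
\begin{equation}\label{arcones}
|\E[UU']|\leq\rho^{q}\,\|U\|_2\|U'\|_2
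\end{equation}
(compare \cite{Arc}, Lemma 1). Indeed, write $U$ and $U'$ as Wick polynomials with symmetric coefficient tensors $k$ and $k'$. Then $\|U\|_2^2=q!|k|^2$, $\|U'\|_2^2=q!|k'|^2$ and $\E[UU']=q!\langle k,M^{\otimes q}k'\rangle$, where $M=\E[X(x)X(y)^t]$.

Finally, let $h_q=\int_{\Sp}H_q(f(x))\,dx$. We have
\begin{equation}\label{hq}
h_0=4\pi,\quad h_1=0,\quad h_2=\frac{4\pi}{2\ell+1}\sum_{m=-\ell}^{\ell}(a_{\ell m}^2-1),\quad h_3=\int_{\Sp}f^3dx .
\end{equation}
For odd $\ell$, $h_3=0$ by parity. For even $\ell$, Adams' classical evaluation of $\int P_\ell^3$ \cite{Ad} and Stirling's formula give
\begin{equation}\label{adams}
\frac{\E[h_3^2]}{48\pi^2}=\int_{-1}^{1}P_\ell^3(t)\,dt=\frac{2}{3\ell+1}\binom{\ell}{\ell/2}^{3}\binom{3\ell}{3\ell/2}^{-1}\sim\frac{4}{\sqrt3\,\pi\ell^{2}} .
\end{equation}

\section{The Projections into the first Wiener Chaoses}\label{low}

\begin{proposition}\label{lowprop}
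For $0\leq q\leq3$ we have $\Proj[\chi_\eps|q]=c_{q,\eps}h_q$, where the numbers $c_{q,\eps}$ converge, as $\eps\to0$, to
\begin{equation}\label{cq}
c_q=\frac{\phi(u)}{2\pi\,q!}\Big\{H_{q-1}(u)+\frac{\lambda}{2}uH_q(u)\Big\}+\frac{\lambda\phi(u)}{8\pi}\,\mathbb{I}_{\{q=3\}},
\end{equation}
with the convention $H_{-1}\phi=1-\Phi$.
\end{proposition}

\begin{proof}
Write $G_\eps=g_\eps(f)+\delta_\eps(f-u)W$, where $g_\eps(t)=\mathbb{I}_{\{t\geq u\}}+\frac{\lambda}{2}t\,\delta_\eps(t-u)$. The $q$-th projection of $g_\eps(f)$ is $\E[g_\eps(Z)H_q(Z)]\,H_q(f)/q!$, and
\begin{equation*}
\E[g_\eps(Z)H_q(Z)]\longrightarrow H_{q-1}(u)\phi(u)+\frac{\lambda}{2}uH_q(u)\phi(u).
\end{equation*}
This accounts for the first term in (\ref{cq}).

Next, the angle $\alpha$ is uniform and independent of $r$, and the polynomials of degree at most two in $(X_2,X_3)$ have the orthogonal basis
\begin{equation*}
1,\quad r\cos\alpha,\quad r\sin\alpha,\quad r^2-2,\quad r^2\cos2\alpha,\quad r^2\sin2\alpha .
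\end{equation*}
As $\E[r^2]/\E[r^4]=1/4$, the expansions of $\cos2\alpha$ and $\sin2\alpha$ start at order two, with $\frac14r^2\cos2\alpha$ and $\frac14r^2\sin2\alpha$. By (\ref{W}), the expansion of $W$ starts at order three, with
\begin{equation*}
W_3=\frac{r^2}{4}W=\frac{1}{2\lambda}\Big\{\nabla^2f(\nabla f,\nabla f)+\frac{\lambda}{2}f|\nabla f|^2\Big\}.
\end{equation*}
Hence the expansion of $\delta_\eps(f-u)W$ also starts at order three, with $\E[\delta_\eps(Z-u)]\,W_3$. Green's identity on $\Sp$ gives
\begin{align*}
\int\nabla^2f(\nabla f,\nabla f)&=\frac12\int\langle\nabla f,\nabla|\nabla f|^2\rangle=\frac{\lambda}{2}\int f|\nabla f|^2,\\
\int f|\nabla f|^2&=\frac12\int\langle\nabla f,\nabla (f^2)\rangle=\frac{\lambda}{2}\int f^3 .
\end{align*}
Thus $\int W_3=\frac{\lambda}{4}h_3$. Since $\E[\delta_\eps(Z-u)]\to\phi(u)$, we obtain the second term in (\ref{cq}).
\end{proof}

\section{Variance and Quantitative Central Limit Theorem}\label{high}

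The following estimate takes the place of the Kac-Rice computation of the variance.

\begin{proposition}\label{highprop}
Let $T_\eps=\sum_{q\geq4}\Proj[\chi_\eps|q]$. For all $\ell\geq2$, $u\in\mathbb{R}$ and $\eps>0$,
\begin{equation*}
\E[T_\eps^2]\leq C\ell^2\log\ell .
\end{equation*}
\end{proposition}

\begin{proof}
Write $G=G_\eps$ and $G^{[q]}(x)=\Proj[G(x)|q]$. Then
\begin{equation*}
\E[T_\eps^2]=\frac{1}{4\pi^2}\iint\Gamma(x,y)\,dx\,dy,\qquad \Gamma(x,y)=\sum_{q\geq4}\E[G^{[q]}(x)G^{[q]}(y)].
\end{equation*}

\emph{Step 1: one point.} We claim that
\begin{equation}\label{one}
\|G^{[q]}(x)\|_2^2\leq C\lambda^2(q+1).
\end{equation}
By Fourier inversion, $|H_q\phi|=|\phi^{(q)}|\leq\E|Z|^q\leq\sqrt{q!}$, where the last inequality follows by induction from $\E|Z|^q=(q-1)\E|Z|^{q-2}$. The $q$-th projection of a function $g(f)$ has norm $|\int gH_q\phi|/\sqrt{q!}$. Hence every projection of $\delta_\eps(f-u)$ has norm at most $1$. Since $tH_q=H_{q+1}+qH_{q-1}$, the $q$-th projection of $f\delta_\eps(f-u)$ has norm at most $2\sqrt{q+1}$. By independence,
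\begin{equation*}
\big\|\Proj[\delta_\eps(f-u)W|q]\big\|_2^2=\sum_{j=0}^{q}\big\|\Proj[\delta_\eps(f-u)|q-j]\big\|_2^2\,\big\|\Proj[W|j]\big\|_2^2\leq\sigma_2^2 .
\end{equation*}
The indicator in (\ref{G}) has norm at most $1$, so (\ref{one}) follows.

\emph{Step 2: two points.} We claim that, for $y\neq\pm x$,
\begin{equation}\label{two}
\E|G(x)G(y)|\leq\frac{C\lambda^2}{\sqrt{1-p^2}} .
\end{equation}
We have $|G|\leq1+\lambda\,\delta_\eps(f-u)|X|$ and $\E[\delta_\eps(f-u)|X|]\leq\sup_t(|t|+2)\phi(t)\leq C$, so only the term with two delta functions needs attention. Let $\Sigma$ be the covariance matrix of $V=(f(x),f(y))$, and let $\xi=\Sigma^{-1/2}V$, a standard Gaussian vector. Each coordinate of $X(x)$ or $X(y)$ has the form $\langle b,\xi\rangle+\zeta$, where $|b|\leq1$ and $\zeta$ is centred, independent of $V$, and of variance at most $1$. By the Cauchy-Schwarz inequality,
\begin{equation*}
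\E\big[\,|X(x)|\,|X(y)|\ \big|\ V\big]\leq5(1+|\xi|^2).
\end{equation*}
The density of $V$ is $e^{-|\xi|^2/2}/(2\pi\sqrt{1-p^2})$. Its product with $5(1+|\xi|^2)$ is at most $C/\sqrt{1-p^2}$, whatever the value $(v_1,v_2)$ of $V$. Integrating against $\delta_\eps(v_1-u)\delta_\eps(v_2-u)\,dv_1dv_2$, which has mass one, we get (\ref{two}).

\emph{Step 3: integration.} If $\rho\leq1/2$, then (\ref{arcones}) and (\ref{one}) give
\begin{equation*}
|\Gamma|\leq C\lambda^2\sum_{q\geq4}(q+1)\rho^q\leq C\lambda^2\rho^4 .
\end{equation*}
If $\rho>1/2$, then (\ref{one}) and (\ref{two}) give
\begin{equation*}
|\Gamma|=\Big|\E[G(x)G(y)]-\sum_{q\leq3}\E[G^{[q]}(x)G^{[q]}(y)]\Big|\leq\frac{C\lambda^2}{\sqrt{1-p^2}} .
\end{equation*}
In both cases, using Lemma \ref{cov},
\begin{equation*}
|\Gamma|\leq\frac{C\lambda^2\rho^4}{\sqrt{1-p^2}}\leq\frac{C\lambda^2}{s(1+s)} .
\end{equation*}
Since $s=\ell\sin\theta$, we conclude that
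\begin{equation*}
\E[T_\eps^2]\leq C\lambda^2\int_0^\pi\frac{\sin\theta\,d\theta}{s(1+s)}=\frac{C\lambda^2}{\ell}\int_0^\pi\frac{d\theta}{1+\ell\sin\theta}\leq C\ell^2\log\ell,
\end{equation*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj2}]
By Lemma \ref{approx} and Proposition \ref{lowprop}, $T_\eps$ converges almost surely to $T=\chi-\sum_{q\leq3}c_qh_q$. By Proposition \ref{highprop} and Fatou's lemma, $\E[T^2]\leq C\ell^2\log\ell$. A sequence that is bounded in $L^2$ and converges almost surely also converges weakly in $L^2$, so $T$ is orthogonal to the chaoses of order at most three. Thus we have the orthogonal decomposition
\begin{equation}\label{decomp}
\chi=\E[\chi]+c_2h_2+c_3h_3+T,\qquad \E[\chi]=2\{1-\Phi(u)\}+\lambda u\phi(u),
\end{equation}
where, by (\ref{cq}),
\begin{equation}\label{c23}
c_2=\frac{1}{4\pi}\Big\{u\phi(u)+\frac{\lambda}{2}\beta(u)\Big\},\qquad
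c_3=\frac{\phi(u)}{12\pi}\Big\{u^2-1+\frac{\lambda}{2}(u^4-3u^2+3)\Big\}.
\end{equation}
In view of (\ref{hq}), this proves (\ref{second}). Moreover $|c_3|\leq C\lambda$, so $\E[(c_3h_3)^2]\leq C\ell^2$ by (\ref{adams}), and (\ref{rest}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
First, $\Var[\chi]>0$ for every $u\neq0$. Indeed, the event $\{\max|f|<|u|\}$ has positive probability. On it, by (\ref{decomp}), $\chi=0<\E[\chi]$ if $u>0$, and $\chi=2>\E[\chi]$ if $u<0$.

Since $\eta\leq1$, formulae (\ref{variance}) and (\ref{rest}) give
\begin{equation*}
\eta\,\frac{\ell^3}{4}\beta^2(u)\leq\eta\Var[\chi]+C\ell^2\log\ell\leq C\ell^2\log\ell,
\end{equation*}
which is (\ref{reduction}). Now let
\begin{equation*}
\widetilde\chi=\frac{\chi-\E[\chi]}{\sqrt{\Var[\chi]}},\qquad S=\pm\frac{1}{\sqrt{2(2\ell+1)}}\sum_{m=-\ell}^{\ell}(a_{\ell m}^2-1),
\end{equation*}
the sign being that of $c_2$ (either sign if $c_2=0$). By (\ref{second}), $\widetilde\chi=\sqrt{1-\eta}\,S+D$ with $\E[D^2]=\eta$. Hence
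\begin{equation*}
d_W(\widetilde\chi,S)\leq\E|\widetilde\chi-S|\leq1-\sqrt{1-\eta}+\sqrt\eta\leq2\sqrt\eta .
\end{equation*}
The Berry-Esseen theorem in Wasserstein distance (see \cite{Gol}) states that $d_W(n^{-1/2}\sum_{i\leq n}\zeta_i,Z)\leq n^{-1/2}\E|\zeta_1|^3$ for independent, identically distributed, centred $\zeta_i$ of unit variance. Therefore $d_W(\widetilde\chi,Z)\leq2\sqrt\eta+C\ell^{-1/2}$. Since $\beta$ is bounded, (\ref{wass}) follows from (\ref{reduction}).
\end{proof}

\begin{remark}\label{levels}\rm
The restrictions on the level cannot be removed.

a) Let $u=\pm1$. Then $\Var[c_2h_2]=2\phi^2(1)/(2\ell+1)$, while (\ref{adams}) and (\ref{c23}) show that $\Var[c_3h_3]$ is of exact order $\ell^2$ for even $\ell$. Since $1-\eta\leq\Var[c_2h_2]/\Var[c_3h_3]$, we get $\eta\to1$ along even $\ell$, so the second chaos does not dominate. For fixed even $\ell$, this ratio of variances is continuous in $u$ at $0$ and $\pm1$, and vanishes at $0$. So no bound $\eta\leq K\log\ell/\ell$ holds uniformly on a set of levels accumulating at one of these three points.

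b) Fix $\ell$ and let $u\to+\infty$, so that $\gamma=\mathbb{P}(\chi\neq0)\to0$. By the Cauchy-Schwarz inequality $(\E|\chi|)^2\leq\gamma\E[\chi^2]$, whence $\E|\widetilde\chi|\leq2\sqrt{\gamma/(1-\gamma)}\to0$ and $d_W(\widetilde\chi,Z)\to\sqrt{2/\pi}$. The same argument applies to $\chi-2$ as $u\to-\infty$.

c) These examples are not excluded by the condition assumed in \cite{CM}, namely that $(\nabla f(x),\nabla f(y))$ is non-degenerate (which can only be meant for $y\neq\pm x$). In the notation of the Appendix, it says that $|p''(\theta)|<|p''(0)|$ and $|\widetilde p(\theta)|<\widetilde p(0)$ on $(0,\pi)$. This holds for all $\ell\geq3$, because $p$ and $\widetilde p$ are cosine sums with positive coefficients at the frequencies $\ell,\ell-2,\dots$ and $\ell-1,\ell-3,\dots$ respectively (\cite{Sz}, Section 4.9).
\end{remark}

\section{Appendix: Proof of Lemma \ref{cov}}

Parametrize a great circle by arc length. Let $e_1$ be its tangent vector and $e_2$ the unit normal to its plane; this frame is parallel along the circle. If $F$ and $N$ are the restrictions of $f$ and $f_2$ to the circle, then
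\begin{equation*}
X=\Big(F,\ \frac{F'}{\sigma_1},\ \frac{N}{\sigma_1},\ \frac{F''+\frac{\lambda}{2}F}{\sigma_2},\ \frac{N'}{\sigma_2}\Big).
\end{equation*}
Differentiating $P_\ell(\langle x,y\rangle)$ in the direction $e_2$ shows that $F$ and $N$ are independent stationary processes, with covariance functions
\begin{equation*}
p(\theta)=P_\ell(\cos\theta),\qquad\widetilde p(\theta)=P_\ell'(\cos\theta).
\end{equation*}

a) Since $P_\ell'(1)=\sigma_1^2$ and $P_\ell''(1)=\sigma_2^2$, we have
\begin{equation*}
-p''(0)=\widetilde p(0)=\sigma_1^2,\qquad-\widetilde p\,''(0)=\sigma_2^2,\qquad p^{(4)}(0)=3\sigma_2^2+\sigma_1^2 .
\end{equation*}
Thus $F''+\frac\lambda2F$ is orthogonal to $F$ and has variance $3\sigma_2^2+\sigma_1^2-\lambda^2/4=\sigma_2^2$. The remaining covariances vanish because $p$ and $\widetilde p$ are even.

b) As $\rho\leq1$, we may assume $s\geq1$. The entries of $\E[X(x)X(y)^t]$ are linear combinations, with bounded coefficients, of $\ell^{-k}p^{(k)}(\theta)$ for $0\leq k\leq4$ and $\ell^{-k}\widetilde p^{\,(k-2)}(\theta)$ for $2\leq k\leq4$. By the chain rule, $p^{(k)}$ and $\widetilde p^{\,(k-2)}$ are fixed linear combinations of terms
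\begin{equation*}
P_\ell^{(j)}(\cos\theta)\sin^a\theta\cos^b\theta,\qquad a+b\leq j\leq4,\quad 2j-a\leq k,
\end{equation*}
because each differentiation raises $2j-a$ by at most one. The Jacobi polynomials satisfy $P_n^{(j,j)}(\cos\theta)=O(n^{-1/2}\theta^{-j-1/2})$ for $c/n\leq\theta\leq\pi/2$, for any fixed $j$ and $c>0$ (\cite{Sz}, Theorem 7.32.2). Since $P_\ell^{(j)}=2^{-j}(\ell+1)\cdots(\ell+j)P_{\ell-j}^{(j,j)}$, this bound and parity give
\begin{equation*}
|P_\ell^{(j)}(\cos\theta)|\leq C\ell^{2j}s^{-j-1/2}.
\end{equation*}
So each term is at most $C\ell^{2j-a}s^{a-j-1/2}\leq C\ell^ks^{-1/2}$ in absolute value, and b) follows.

c) By parity we may assume $\theta\leq\pi/2$. We use Sonin's classical function $Q=p^2+(p')^2/\lambda$. Legendre's equation $(p'\sin\theta)'=-\lambda p\sin\theta$ gives
\begin{equation*}
Q(0)=1,\qquad Q'=-\frac{2}{\lambda}(p')^2\cot\theta\leq0 .
\end{equation*}
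Hence $|p'|\leq\sqrt\lambda$, and $p\geq1/2$ on $[0,\theta_0]$, where $\theta_0=1/(2\sqrt\lambda)$. On this interval, integrating the equation gives $-p'\geq\frac\lambda2\tan\frac\theta2\geq\lambda\theta/4$, so that $-Q'\geq\lambda\theta/16$. Since $Q$ is non-increasing on $[0,\pi/2]$,
\begin{equation*}
1-p^2\geq1-Q\geq\frac{\lambda}{32}\min(\theta,\theta_0)^2\geq\frac{1}{128}\min(s,1)^2,
\end{equation*}
which implies c).\ \rule{0.5em}{0.5em}

\end{document}
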